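# Subnucleonic fluctuations survive at asymptotic energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic energy dependence of incoherent vector meson production is derived from the large-$N_c$ limit of the regulated JIMWLK equation. We prove that a target made of hot spots evolves into a union of black discs centered on the initial hot spots, with an edge of bounded width. The incoherent cross section then grows like $Y=\ln(x_0/x)$, and its ratio to the coherent one falls like $1/Y$. In any fixed bin of nonzero momentum transfer the ratio stays bounded away from zero. For every nucleus, nucleon substructure accounts for a nonvanishing fraction of the incoherent cross section.

## 1. Introduction

Exclusive vector meson production images the small-$x$ gluons of protons and nuclei. The coherent cross section measures their average transverse profile, and the incoherent one its event-by-event variance [1]. Mäntysaari and Schenke [2,3] evolved a proton made of hot spots with the JIMWLK equation. They found numerically that the incoherent to coherent ratio decreases with energy, and concluded that the evolution washes out the hot spots. For lead they found that hot spots enhance the incoherent spectrum at $|t|\gtrsim0.2\ \mathrm{GeV}^2$.

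The energy dependence of the incoherent cross section has since been pursued as a signal of saturation. In the energy-dependent hot spot model this cross section reaches a maximum and then falls [4], and ALICE has reported a slower rise at large $|t|$ [5]. Recent JIMWLK calculations also give a decreasing ratio, although sensitivity to nuclear structure remains at LHC energies [6]. These calculations are numerical and cover a finite energy range.

At asymptotic energies, a black disc with radius proportional to $Y$ was argued for in Ref. [7] and seen numerically in Ref. [8]. An edge of constant width, inferred from fits to $pp$ data, bounds dissociation from above by $\mathrm{const}\times\ln s$ [9]. To our knowledge, neither a bounded edge width nor a lower bound on the incoherent cross section has been derived from small-$x$ evolution.

In this work we derive both. Related facts are known for branching random walks, whose fronts have bounded width [10], and for Fisher–KPP fronts, which remember their initial shape [11]. Those theorems do not cover splitting rates that depend on the dipole size, so we give a direct proof.

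## 2. Dipole evolution and vector meson production

At large $N_c$ and for a given hot spot configuration, JIMWLK evolution reduces to the Balitsky–Kovchegov equation [12],

$$\partial_YN(x,y)=\int d^2z\,M(x,y;z)\,[N(x,z)+N(z,y)-N(x,z)N(z,y)-N(x,y)].\tag{1}$$

We use the infrared regulator of Refs. [3,8], in units where its mass is $m=1$:

$$M=\frac{N_c}{2\pi^2}\,|K(x-z)-K(y-z)|^2,\qquad K(x)=\kappa(|x|)\frac{x}{|x|},\qquad \kappa(\rho)=\sqrt{\alpha_s(\rho)}\,K_1(\rho).$$

The coupling is fixed, or it is bounded and runs with $0\le\rho\alpha_s'/\alpha_s\le2$, as in Ref. [3]. An arbitrary fixed cutoff $0<a\le1$ plays the role of the lattice spacing. All dipoles have $|x-y|>a$. A point $z$ is *allowed* if it is farther than $a$ from both $x$ and $y$, and $M=0$ otherwise.

The initial condition is the McLerran–Venugopalan model with $n\ge2$ hot spots of positions $b_i$, strengths $q_i$ and Gaussian profile $g$:

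$$N_0=1-e^{-\sum_iq_i\,\omega(x-b_i,\,y-b_i)},\qquad \omega(x,y)=\int d^2w\,g(w)\,[K_0(\tilde m|x-w|)-K_0(\tilde m|y-w|)]^2.$$

We take $\tilde m\ge m$. The fit of Ref. [3] has $\tilde m=0.4$ GeV and $m=0.2$ GeV. Define

$$B=\max_i|b_i|,\qquad \Lambda=\sum_i(q_i+1/q_i),\qquad \ell=1+\ln\Lambda .$$

We make two assumptions on the ensemble of configurations:

- $B$ and $\ell$ have finite fourth moments.
- There is an $\ell_0$ such that, for every $L$, with positive probability $\ell\le\ell_0$ and two hot spots are more than $L$ apart.

Both hold for Gaussian positions with constant or log-normal strengths, with or without recentering.

The production amplitude is $2i\tilde A(\Delta)$, where $\tilde A(\Delta)=\int d^2b\,e^{-ib\cdot\Delta}A(b)$ and

$$A(b)=\int_{|r|>a} d^2r\int_0^1\frac{d\xi}{4\pi}\,\psi(r,\xi)\,N_Y\big(b+\zeta r,\;b+(\zeta-1)r\big).$$

Any phase convention with $-1\le\zeta(\xi)\le2$ may be used. The overlap $\psi=\Psi^*\Psi_V$ is real and obeys $|\psi|\le Ce^{-c|r|}$. Its integral $A_\infty$, which is the value of $A$ for $N=1$, is nonzero. The boosted Gaussian $J/\Psi$ wave function [13] has these properties.

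With $|t|=\Delta^2$ and an azimuthal average understood,

$$\frac{d\sigma_{\rm coh}}{dt}=\frac{|\langle\tilde A\rangle|^2}{4\pi},\qquad \frac{d\sigma_{\rm inc}}{dt}=\frac{\mathrm{Var}\,\tilde A}{4\pi}.$$

Integration over $t$ gives $\sigma_{\rm coh}=\int d^2b\,\langle A\rangle^2$ and $\sigma_{\rm inc}=\int d^2b\,\mathrm{Var}A$.

## 3. Results

Positive constants $c,C$ may change from line to line, and never depend on $Y$ or on the individual configuration. We write $f\asymp h$ for $ch\le f\le Ch$.

**Theorem 1 (cross sections).** *There is a radius $R(Y)\asymp Y$, the same for all targets, such that for all sufficiently large $Y$*

$$\sigma_{\rm coh}=\pi A_\infty^2R^2+O(Y),\qquad \sigma_{\rm inc}\asymp Y,\qquad \frac{\sigma_{\rm inc}}{\sigma_{\rm coh}}\asymp\frac1Y,\qquad \frac{d\sigma_{\rm inc}}{dt}\Big|_{t=0}\asymp Y^2 .$$

*In every fixed bin $0<t_1<|t|<t_2$ the incoherent cross section is $\asymp Y$ and the coherent one is $O(Y)$. The constants may depend on the ensemble and on the bin.*

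This follows from a statement about single configurations. Let $s(b)=\min_i|b-b_i|-R(Y)$, and let $\chi$ be the indicator of $\{s\le0\}$, the union of the discs of radius $R$ around the hot spots.

**Theorem 2 (geometry).** *For all sufficiently large $Y$, all configurations and all $b$,*

$$\int_{|b'-b|<1}d^2b'\,|A(b')-A_\infty\chi(b')|\le e^{C\ell-c|s(b)|}.\tag{2}$$

*The constants do not depend on the number or the positions of the hot spots.*

### 3.1. General properties of the evolution

Let $k(\rho)=e^{-2\rho}/(1+\rho)$. For $\rho\ge a$ we have $\kappa^2\asymp k$. Since $(\rho K_1)'=-\rho K_0$, we also have $(\ln\kappa)'\le-c$.

Put $\rho_1=|x-z|$ and $\rho_2=|y-z|$, and let $\theta$ be the angle between $x-z$ and $y-z$. Then

$$M\propto[\kappa(\rho_1)-\kappa(\rho_2)]^2+4\kappa(\rho_1)\kappa(\rho_2)\sin^2(\theta/2).$$

If $|\rho_1-\rho_2|\ge a/2$, the first term is at least $ck(\rho_1)$. Otherwise $|x-y|>a$ forces $4\rho_1\rho_2\sin^2(\theta/2)\ge3a^2/4$. For allowed $z$ this gives

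$$ce^{-3\rho_1}\le M\le C[k(\rho_1)+k(\rho_2)],\qquad M\ge ck(\rho_1)\ \text{ if }\ |\rho_1-\rho_2|\ge a/2.\tag{3}$$

In particular $\int d^2z\,M$ is bounded by a constant $\nu$. Write $f_1=f(x,z)$ and $f_2=f(z,y)$, and define

$$Gf=\int d^2z\,M(f_1+f_2)+\Big(\nu-\int d^2z\,M\Big)f,\qquad H(f)=Gf-\int d^2z\,Mf_1f_2 .$$

Equation (1) becomes

$$N_Y=e^{-\nu Y}N_0+\int_0^Yd\eta\,e^{-\nu(Y-\eta)}H(N_\eta).\tag{4}$$

The operator $G$ is positive, with $\|G\|\le2\nu$ in the supremum norm. On functions with values in $[0,1]$, the map $H$ is increasing and Lipschitz, and

$$(1-\tfrac12\|f\|)\,Gf\le H(f)\le Gf.\tag{5}$$

Iteration of (4) therefore converges to a unique solution in $[0,1]$, which lies above every subsolution. The linearized evolution is

$$U_\eta=\sum_jP_j(\eta)G^j,\qquad P_j(\eta)=e^{-\nu\eta}\eta^j/j!,\qquad \|U_\eta\|\le e^{\nu\eta}.$$

Iterating (4) with $H\ge G/2$ gives, for every $j$,

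$$N_{Y+\eta}\ge2^{-j}P_j(\eta)\,G^jN_Y.\tag{6}$$

The function $f_1+f_2-f_1f_2$, with arguments truncated at 1, is increasing and subadditive. Multiplying both arguments by a factor $\ge1$ increases it by at most that factor. Iteration of (4) thus gives a comparison principle for solutions $N$ and $N^{(i)}$, numbers $c_i\ge1$ and bounded $X\ge0$:

$$N_Y\le\sum_ic_iN^{(i)}_{Y_i}+X\quad\Longrightarrow\quad N_{Y+\eta}\le\sum_ic_iN^{(i)}_{Y_i+\eta}+U_\eta X.\tag{7}$$

We measure the opacity near $b$ by

$$u(b,Y)=\int d^2x\,d^2y\,e^{-6|x-b|-6|y-b|}N_Y(x,y)<1 .$$

With $\phi(x)=e^{-12|x|}$, it satisfies $u(b',Y)\ge\phi(b'-b)\,u(b,Y)$.

**Lemma 1.** *Every solution satisfies*

$$N_{Y+1}(x,y)\ge c\,u(b,Y)\,[\phi(x-b)+\phi(y-b)].\tag{8}$$

*If $u(b,Y)\ge\epsilon$, then*

$$1-N_{Y+\eta}(x,y)\le e^{-c\eta\,\phi(x-b)}\qquad\text{for }\eta\ge C(1+\ln1/\epsilon).\tag{9}$$

*Proof.* Use (6) with $j=4$ along the splittings

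$$(x,y)\to(x,z_1)\to(z_1,z_2)\to(z_2,x')\to(x',y').$$

Take $z_1,z_2$ within distance 5 of $x$, and farther than $a$ from each other and from $x,y,x',y'$. These pairs have measure at least $(20\pi)^2$. By (3), the product of the four kernels is at least $ce^{-6|x'-x|-6|y'-x|}$. Hence $N_{Y+1}(x,y)\ge cu(x,Y)$. The same holds at $y$, and (8) follows.

Now insert $1-\exp\{-\gamma(\eta)[\phi(x-b)+\phi(y-b)]\}$ into (1). It is a subsolution if

$$\gamma'\,[\phi(x-b)+\phi(y-b)]\le\int d^2z\,M\,\big[1-e^{-2\gamma\phi(z-b)}\big].$$

Keeping only $z$ within distance 5 of $x$ or $y$ shows that $\gamma'=c\min(\gamma,1)$ suffices. By (8) we may start from $\gamma=c\epsilon$ at rapidity $Y+1$. Then $\gamma$ reaches 1 in an interval $C(1+\ln1/\epsilon)$ and grows linearly afterwards. ∎

Let $u_*$ be half the value of $u$ for $N=1$. Let $T(b)$ be the first rapidity at which $u(b,Y)\ge u_*$. By (9),

$$u(b,Y)\ge\epsilon\quad\Longrightarrow\quad T(b)\le Y+C(1+\ln1/\epsilon).\tag{10}$$

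It follows that

$$u(b,Y)\le Ce^{-c(T(b)-Y)},\qquad|T(b)-T(b')|\le C(1+|b-b'|).\tag{11}$$

The next lemma shows that histories with many splittings are barely affected by saturation.

**Lemma 2.** *Let $V=4e\nu$. For integers $j\ge VY>0$, we have $N_Y\ge P_j(Y)\,G^jN_0/(4j)$.*

*Proof.* Define $v_0=1$ and

$$v_i(\eta)=(1-2^{-i})\int_0^{\min(\eta,\,iY/j)}v_{i-1}(\eta')\,d\eta',\qquad f^{(i)}_\eta=v_i(\eta)\,e^{-\nu\eta}G^iN_0 .$$

For $\eta\le iY/j\le i/V$, the inequality $i^i/i!\le e^{i-1}$ gives

$$\|f^{(i-1)}_\eta\|\le\frac{(2\nu i/V)^{i-1}}{(i-1)!}\le2^{1-i}.$$

Equations (4) and (5) then give $N_\eta\ge f^{(i)}_\eta$ by induction on $i$.

The region $0<\eta_1<\dots<\eta_j$ with $\eta_i\le iY/j$ has volume $(Y/j)^j(j+1)^{j-1}/j!$. This is because $(j+1)^{j-1}$ sequences in $\{1,\dots,j\}^j$ have their $i$-th smallest entry at most $i$ for all $i$ [14]. The volume is at least $Y^j/(j\,j!)$, and $\prod_i(1-2^{-i})>1/4$. ∎

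### 3.2. Evolution of the size

Let $I_\rho(x,y)$ equal 1 if at least one endpoint lies in the disc of radius $\rho$ about the origin, and 0 otherwise. Let $F^\rho_Y$ be the solution with initial condition $I_\rho$. For $\rho\ge3$, with $c$ independent of $\rho$,

$$F^\rho_Y\ge I_\rho,\qquad F^\rho_1(x,y)\ge c\,k\big((|x|-\rho)_+\big).\tag{12}$$

The first bound holds because $I_\rho$ is a subsolution. For the second, let $|x|>\rho$ and $\hat x=x/|x|$, and use (6) with two splittings. First emit an allowed $z_1$ within distance 2 of $x+6\hat x$. Then let $(x,z_1)$ emit $z_2$ within distance 1 of $(\rho-3)\hat x$. Since $|x-z_2|\le|x|-\rho+4\le|z_1-z_2|-2$, the last bound in (3) applies.

The key step is that evolving further by $\tau$ gains no more than doubling the initial disc, up to a factor independent of $\tau$.

**Lemma 3.** *For every $\tau\ge1$ there is an $R_0$ such that, for large $Y$,*

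$$F^{R_0}_{Y+\tau}\le2F^{2R_0}_Y+\delta(Y),$$

*where the constant $\delta(Y)$ tends to 0 as $Y\to\infty$.*

*Proof.* Choose a large $Y_0\ge\max(\tau,2)$, and set

$$Y_l=2^lY_0,\qquad J_l=2VY_l+Y_l^{3/4},\qquad X_l=\sum_{j>J_l}P_j(Y_l+\tau)\,G^jI_{R_0}.$$

We show by induction that

$$F^{R_0}_{Y_l+\tau}\le c_lF^{2R_0}_{Y_l}+X_l,\qquad1\le c_l\le2.\tag{13}$$

*Induction step.* By (7) it suffices to bound

$$U_{Y_l}X_l=\sum_{j>J_l}\beta_j\,P_j(Y_{l+1}+\tau)\,G^jI_{R_0}.$$

Here $\beta_j$ is the probability of more than $J_l$ successes in $j$ independent trials, each with probability $p=(Y_l+\tau)/(2Y_l+\tau)$. The terms with $j>J_{l+1}$ sum to at most $X_{l+1}$.

For the remaining terms, $J_l-pj\ge(1-2^{-1/4})Y_l^{3/4}-C\tau$. Hoeffding's inequality [15] then gives, for large $Y_0$,

$$\beta_j\le e^{-2(J_l-pj)^2/j}\le e^{-c\sqrt{Y_l}}.$$

For these $j$ we also have $P_j(Y_{l+1}+\tau)\le e^{C\tau}P_j(Y_{l+1})$. Lemma 2 applies, because $j>VY_{l+1}$. As $F^{R_0}\le F^{2R_0}$, we obtain (13) at level $l+1$ with

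$$c_{l+1}=c_l+CY_l^2\,e^{C\tau-c\sqrt{Y_l}}.$$

Fix $Y_0$ so large that these increments sum to less than 1. This choice does not involve $R_0$.

*The case $l=0$, with $c_0=1$.* Put $\lambda=R_0/\lceil J_0\rceil$. For $\rho\le2R_0-\lambda$ we claim

$$GI_\rho\le2\nu I_{\rho+\lambda}+\epsilon F_1^{2R_0},\qquad\epsilon=CR_0^2e^{-2\lambda}.$$

This is immediate if $D=\min(|x|,|y|)\le\rho+\lambda$. Otherwise (3) gives

$$GI_\rho\le CR_0^2\,k(D-\rho)\le CR_0^2e^{-2\lambda}\,k\big((D-2R_0)_+\big),$$

and (12) proves the claim.

Iterate the claim, and use (6) to bound $G^iF_1^{2R_0}$ by a multiple of $F_{Y_0}^{2R_0}$. For $j\le J_0$ this yields

$$G^jI_{R_0}\le(2\nu)^jI_{2R_0}+\epsilon\,C(Y_0)\,F_{Y_0}^{2R_0}.$$

Now $\epsilon\to0$ as $R_0\to\infty$, and $F^{R_0}_{Y_0+\tau}\le U_{Y_0+\tau}I_{R_0}$. For large $R_0$, (13) therefore holds wherever $I_{2R_0}=0$. Elsewhere $F^{2R_0}_{Y_0}=1$ and there is nothing to prove.

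*Intermediate rapidities.* For $Y_l\le Y\le Y_{l+1}$, apply (7) to (13). The remainder obeys

$$\|U_{Y-Y_l}X_l\|\le\sum_{j>J_l}\frac{(4\nu Y_l)^j}{j!}\le\sum_{j>J_l}2^{-j}\longrightarrow0 .\qquad∎$$

From now on $T$ refers to $F=F^{R_0}$, so it depends only on $|b|$.

**Lemma 4.** *For a suitable $R_0$ and all $\rho'\ge\rho\ge0$,*

$$c(\rho'-\rho)-C\le T(\rho')-T(\rho)\le C(\rho'-\rho)+C.$$

*Proof.* The upper bound follows from (11).

For the lower bound, let $\tau_0$ be the delay in (10) for $\epsilon=u_*/28$. It does not depend on the solution. Take $R_0$ from Lemma 3 with $\tau=\tau_0+1$.

Seven discs of radius $R_0$, with centers within $2R_0$ of the origin, cover the disc of radius $2R_0$. By (7), $F^{2R_0}$ is bounded by the sum of seven translates of $F$. Lemma 3 then gives

$$u(b,Y+\tau)\le14\max_{|b'-b|\le2R_0}u(b',Y)+\delta(Y).$$

Suppose that $T(b)=Y+\tau$ exceeds a large constant $T_1$, so that $\delta(Y)\le u_*/2$. Then some $b'$ within $2R_0$ of $b$ has $u(b',Y)\ge u_*/28$. Hence $T(b')\le T(b)-1$.

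The set $\{T\le T_1\}$ lies in a disc of some radius $\rho_0$. Indeed, (3) gives $Gf\le Cf$ for $f=e^{-|x|}+e^{-|y|}$, so that $u(b,Y)\le Ce^{R_0+CY-|b|}$.

Start at radius $\rho'$ and repeat the step $b\to b'$ until $T\le T_1$. If $\rho\ge\rho_0$, this sequence first enters the disc of radius $\rho$ after at least $(\rho'-\rho)/2R_0$ steps. It does so within $2R_0$ of the boundary of that disc. Together with (11), this gives the lower bound. The case $\rho<\rho_0$ only changes $C$. ∎

Define $R(Y)=\sup\{\rho:T(\rho)\le Y\}$. By (11), $|T(R)-Y|\le C$. Lemma 4 then gives $R\asymp Y$ and

$$T(\rho)-Y\ge c(\rho-R)-C\quad(\rho\ge R),\qquad Y-T(\rho)\ge c(R-\rho)-C\quad(\rho\le R).\tag{14}$$

### 3.3. Evolution of the geometry

We now prove Theorem 2. Let $F^{(i)}$ be $F$ translated to $b_i$.

Since $\tilde m\ge1$ and $g$ is Gaussian, $\omega\le C[k(|x|)+k(|y|)]$. By (12) this is at most $CF_1$. Conversely, the initial opacity at $b_i$ is at least $c\min(q_i,1)$, so (8) gives $F^{(i)}_0\le C\Lambda N_1$. The comparison principle carries both bounds to all rapidities:

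$$N_Y\le C\sum_i(1+q_i)F^{(i)}_{Y+1},\qquad F^{(i)}_Y\le C\Lambda N_{Y+1}.\tag{15}$$

Outside the discs, the first bound together with (11) and (14) shows that the opacity of $N$ obeys

$$u_N(b,Y)\le e^{C\ell-cs(b)}\qquad(s(b)\ge0).\tag{16}$$

For $x$ inside the discs, let $b_i$ be the nearest hot spot. The second bound gives $u_N(x,\,T(|x-b_i|)+1)\ge c/\Lambda$. By (9) and (14), for all $y$,

$$1-N_Y(x,y)\le e^{C\ell-c|s(x)|}\qquad(s(x)\le0).\tag{17}$$

The bound (2) is trivial for $|s(b)|\le2$. Otherwise $\chi$ is constant on the unit disc around $b$. Fix a small $\epsilon>0$. Dipoles with $|r|>\epsilon|s(b)|$ contribute at most $Ce^{-c\epsilon|s(b)|}$, by the decay of $\psi$. All other dipoles have both endpoints within $1+2\epsilon|s(b)|$ of $b$.

If $s(b)<0$, (17) applies to these dipoles. If $s(b)>0$, we change variables from $(b',r)$ to the endpoints, with unit Jacobian. Their contribution is then at most $Ce^{24\epsilon s(b)}u_N(b,Y)$, and (16) applies for small $\epsilon$. This proves Theorem 2. ∎

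### 3.4. Coherent and incoherent cross sections

The left side of (2) is also bounded by a constant. Integrating over $b$, hot spot by hot spot, gives

$$\|A-A_\infty\chi\|_1\le Cn\ell(R+\ell).\tag{18}$$

**Upper bounds.** Let $\chi_0$ be the indicator of the disc of radius $R$ about the origin, and let $Z=A-A_\infty\chi_0$. The functions $\chi$ and $\chi_0$ differ only within distance $B$ of the circle $|b|=R$. Hence $\langle\|Z\|_1^2\rangle\le CY^2$. Since $Z$ is bounded, also $\langle\|Z\|_2^2\rangle\le CY$.

These estimates give

$$\sigma_{\rm inc}\le CY,\qquad d\sigma_{\rm inc}/dt\le CY^2,\qquad\sigma_{\rm coh}=\pi A_\infty^2R^2+O(Y).$$

Moreover $|\tilde\chi_0(\Delta)|^2\le CR/\Delta^3$, so the coherent cross section at $|t|>t_1$ is $O(Y)$.

**Forward lower bound.** Consider two events of positive probability, both with $\ell\le\ell_0$:

- On $\mathcal E_1$, $B\le B_1$.
- On $\mathcal E_2$, two hot spots are more than $L$ apart, and $B\le B_2$ for some $B_2\ge B_1$.

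Let $\delta A=\langle A\rangle_{\mathcal E_2}-\langle A\rangle_{\mathcal E_1}$ be the difference of the conditional averages. The Cauchy–Schwarz inequality gives

$$|\widetilde{\delta A}(\Delta)|^2\le2\big[P(\mathcal E_1)^{-1}+P(\mathcal E_2)^{-1}\big]\,\mathrm{Var}\,\tilde A(\Delta).\tag{19}$$

The union of the discs has area at most $\pi(R+B_1)^2$ on $\mathcal E_1$. On $\mathcal E_2$ its area is at least $\pi R^2+LR$, once $R\ge L$. The error (18) does not depend on $L$. We can therefore fix $L$ so large that

$$\Big|\int d^2b\,\delta A\Big|\ge cR\tag{20}$$

for all large $Y$. With (19), this gives $d\sigma_{\rm inc}/dt|_{t=0}\ge cY^2$.

**Lower bound in a bin.** Let $\mu$ be the real measure obtained by projecting $\delta A\,d^2b/R$ onto $\rho=|b|-R$. By (2) and (20), uniformly in $Y$,

$$\int e^{c|\rho|}\,d|\mu|\le C,\qquad\Big|\int d\mu\Big|\ge c .$$

The transforms $\hat\mu(\Delta)=\int e^{i\Delta\rho}d\mu$ are thus analytic and uniformly bounded in a fixed strip around the real axis, with $|\hat\mu(0)|\ge c$. Therefore

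$$\int_{\sqrt{t_1}}^{\sqrt{t_2}}|\hat\mu|^2\,d\Delta\ge c .$$

If this failed, Montel's theorem would give an analytic limit that vanishes on an interval but not at 0.

The azimuthal average of $\widetilde{\delta A}$ is $f(\Delta)=R\int J_0(\Delta(R+\rho))\,d\mu$, where $J_0$ now denotes the Bessel function. Its large-argument form gives, uniformly in the bin,

$$f(\Delta)=\sqrt{\frac{2R}{\pi\Delta}}\,\Big\{\mathrm{Re}\big[e^{i(\Delta R-\pi/4)}\hat\mu(\Delta)\big]+O(1/R)\Big\}.$$

Squaring, and integrating the oscillating term by parts, we find

$$\int_{\sqrt{t_1}}^{\sqrt{t_2}}\Delta\,d\Delta\,f^2=\frac R\pi\int_{\sqrt{t_1}}^{\sqrt{t_2}}|\hat\mu|^2\,d\Delta+O(1)\ge cR .$$

By (19), the incoherent cross section in the bin is at least $cY$. So is $\sigma_{\rm inc}$, which completes the proof of Theorem 1. ∎

**Dependence on the initial geometry.** For $B\le R/2$, the boundary of the union of discs in the direction $\hat e_\theta$ lies at distance $R+h(\theta)+O(B^2/R)$ from the origin. Here $h(\theta)=\max_i\hat e_\theta\cdot b_i$ describes the convex hull of the hot spots.

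For two independent configurations, $\|\chi-\chi'\|_1=R\int d\theta\,|h-h'|+O(B^2+B'^2)$, and $\sigma_{\rm inc}=\frac12\langle\|A-A'\|_2^2\rangle$. With (18) this gives

$$\frac{\sigma_{\rm inc}}{\sigma_{\rm coh}}=\frac1{R(Y)}\left[\int_0^{2\pi}\frac{d\theta}{2\pi}\,\big\langle|h(\theta)-h'(\theta)|\big\rangle+w(Y)\right],\qquad\limsup_{Y\to\infty}|w|\le Cn\langle\ell\rangle.\tag{21}$$

The bound on the edge term $w$ does not depend on the distribution of the positions. For widely spread hot spots, the coefficient of $1/R$ is therefore set by the fluctuations of their initial convex hull.

### 3.5. Nuclei

Theorems 1 and 2 apply to any nucleus, with $n$ the total number of hot spots. To isolate the substructure, let $\sigma_{\rm sub}$ be the incoherent cross section at fixed nucleon positions, averaged over those positions. The law of total variance gives $d\sigma_{\rm sub}/dt\le d\sigma_{\rm inc}/dt$.

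As usual, let the hot spot strengths and Gaussian offsets be independent of the nucleon positions, with at least two hot spots per nucleon. Restrict the nucleon positions to a bounded set of positive probability. Define $\mathcal E_1$ and $\mathcal E_2$ through the strengths and offsets alone, with the two distant hot spots in the same nucleon.

All lower bounds of Section 3.4 then hold uniformly in the nucleon positions. Hence $\sigma_{\rm sub}\asymp Y$, both in total and in every fixed $t$ bin. Its share of the incoherent cross section stays bounded away from zero.

## 4. Conclusions

We have determined the order of growth of incoherent vector meson production at all large rapidities, for protons and nuclei and for fixed and running coupling. The evolution washes out the hot spots in the interior of the target, while the edge retains them. The decrease of the ratio found in Ref. [2] continues as $1/\ln(1/x)$, and it is due to the growth of the coherent forward peak. The incoherent cross section itself grows without bound in every $t$ bin. Within this evolution, a turnover such as that of Ref. [4] can only be temporary.

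The proofs hold at leading order in $1/N_c$, for $\tilde m\ge m$, and at a fixed ultraviolet cutoff on which the constants may depend. They omit color charge fluctuations, which are sizable at $N_c=3$ [16]. The constants are not optimized, and the results do not say at which energy the asymptotic regime begins.
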